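\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\Large\bf Extended supersymmetry in D=3+1\\ and in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal lower bound on the masses generated by tensor
coordinates in superspace, in any spacetime dimension and without
assuming Lorentz invariance. It depends on the maximal signal speed
$c$, measured in units of the speed that appears in the supersymmetry
algebra. In $D=4$ it is the BPS bound multiplied by $c/\sqrt{c^2-1}$.
For $c=1$ only Lorentz invariant charges survive, so the massive tower
known for a rank two coordinate in $D=2$ cannot be extended to higher
dimensions. For every $c>1$ the extension exists. In $D=4$ we give an
interacting gauge theory that depends on all six tensor coordinates,
and we integrate over them. Infinitely many of the resulting massive
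modes saturate the bound.
\end{abstract}

\newpage

Strings and supergravity have made it natural to obtain massive
particles as Fourier modes of fields that depend on extra coordinates.
In the Kaluza-Klein procedure these are further directions of
spacetime. Amorim and Barcelos-Neto \cite{AB} proposed to use instead
an antisymmetric tensor $x^{\mu\nu}$, added to superspace and
conjugate to central charges. In $D=2$ they made $x^{01}$ periodic and
obtained a free tower of bosons and fermions with masses $\pi|n|/R$.
They observed that the periodicity is harmless there because $x^{01}$
is Lorentz invariant, and they left open the case $D=4$, in particular
its gauge sector.

\medskip
Supersymmetry algebras with tensor charges are well known \cite{HP}.
The charges are carried by extended objects \cite{Branes}, and
Gauntlett, Gibbons, Hull and Townsend \cite{GGHT} worked out the BPS
bound that the algebra imposes in $D=4$. Field theories with
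noncompact tensor coordinates have also been developed, and they
describe massless fields of all spins \cite{Hyper,Vasiliev}. Massive
multiplets are obtained from coordinates conjugate to scalar central
charges \cite{Sohnius}, the only ones allowed for a Lorentz invariant
$S$-matrix by the theorem of Haag, \L opusza\'nski and Sohnius
\cite{HLS}. That theorem does not decide the question left open in
\cite{AB}, because for $D>2$ a periodic identification of $x^{\mu\nu}$
already breaks the Lorentz group.

\medskip
In this letter we answer the question for tensor coordinates of any
rank, in any dimension and with any number of supersymmetries. We
first derive a mass bound, valid for free and interacting local
theories, which is in general stronger than the BPS bound. We then
construct local fields that attain it for every charge for which it is
finite. Finally we turn to $D=4$, where we give a gauge invariant
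action and the effective action for its modes. Two important
ingredients are borrowed. One is the result of Borchers and Buchholz
\cite{BB}, also derived by Bros and Epstein \cite{BE}, that locality
and stability force the boundary of the spectrum to be Lorentz
invariant even when the theory is not. The other is ten-dimensional
super Yang-Mills theory \cite{SYM}. To our knowledge the bound, its
converse, and the realization of the tensor algebra in that gauge
theory are new.

\bigskip
Let us begin in an arbitrary dimension $D\geq2$, with a superspace
$(t,x^i,y^a,\theta)$. The $y^a$ are the components of the tensor
coordinates, and $\theta$ has $N$ real components. The supersymmetry
transformations are
\begin{equation}
\delta t=i\xi^T\theta,\qquad
\delta x^i=i\xi^T\alpha^i\theta,\qquad
\delta y^a=i\xi^T\Sigma^a\theta,\qquad
\delta\theta=\xi .
\label{susy}
\end{equation}
The matrices $\alpha^i=\gamma^0\gamma^i$ are real, symmetric and
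traceless, with $\{\alpha^i,\alpha^j\}=2\delta^{ij}$. The $\Sigma^a$
are real and symmetric. The case considered in \cite{AB} is
$\Sigma^{\mu\nu}=\gamma^0\sigma^{\mu\nu}$, with
$\sigma^{\mu\nu}=\frac i4[\gamma^\mu,\gamma^\nu]$. By adding to $y^a$
a linear function of $t$ and $x^i$ we can arrange that
\begin{equation}
{\rm tr}\,\Sigma^a={\rm tr}\,(\alpha^i\Sigma^a)=0 .
\label{trace}
\end{equation}
For $\gamma^0\sigma^{\mu\nu}$ this step does nothing in $D=2$ and
$D=4$. In $D=3$ it removes the matrices altogether, since
$\sigma^{\mu\nu}$ is then a combination of the $\gamma^\mu$.
Coordinates that are inert under (\ref{susy}) play no role in the
algebra, so we take the $\Sigma^a$ linearly independent. The Hermitian
supercharges obey
\begin{equation}
\{Q_I,Q_J\}=2\bigl(H-\alpha\cdot{\bf P}-\Sigma(Z)\bigr)_{IJ},
\qquad \Sigma(Z)=\Sigma^aZ_a ,
\label{algebra}
\end{equation}
where $H$, ${\bf P}$ and $Z$ generate the translations of $t$,
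${\bf x}$ and $y$.

\medskip
We consider quantum theories with the following three properties.

\medskip\noindent
(i) {\it Supersymmetry.} The operators $H$, ${\bf P}$, $Z$ are
self-adjoint, commute, and annihilate a vacuum $\Omega$. The algebra
(\ref{algebra}) is realized in a Hilbert space, so that every point
$(\omega,{\bf p},z)$ of their joint spectrum satisfies the matrix
inequality
\begin{equation}
\omega-\alpha\cdot{\bf p}-\Sigma(z)\geq0 .
\label{positive}
\end{equation}

\noindent
(ii) {\it Locality, with maximal speed $c\geq1$.} There are Bose and
Fermi operators $O$, such as polynomials in smeared fields, for which
$O\Omega$ and $O^\dagger\Omega$ are normalizable and the $O\Omega$
span a dense subspace. For each $O$ there is a length $L$ such that
its graded commutator with its translates obeys
\begin{equation}
\langle\Omega,[O^\dagger,O(t,{\bf x},y)\}\Omega\rangle=0
\qquad\mbox{for $|{\bf x}|>c|t|+L$ and all $y$.}
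\label{local}
\end{equation}

\noindent
(iii) {\it Stability.} The spectrum lies in the cone
$\omega\geq c|{\bf p}|$.

\medskip
When $y$ is periodic it ranges over a compact set, and (\ref{local})
just says that signals have a finite speed. Condition (iii) is
positivity of the energy in all frames slower than $c$. For $c=1$ it
follows from (i): multiply (\ref{positive}) by the projector
$(1+\alpha\cdot{\bf p}/|{\bf p}|)/2$, take the trace, and use
(\ref{trace}). A theory whose signals are slower than 1 is included in
the case $c=1$. We assume no Lorentz or rotation invariance, no mass
gap and no Lagrangian. By the mass of a state we mean its rest energy
$(\omega^2-c^2{\bf p}^2)^{1/2}$.

\medskip
For a real commuting spinor $\epsilon$ of unit norm, put
\begin{equation}
v^i=\epsilon^T\alpha^i\epsilon,\qquad
s(z)=\epsilon^T\Sigma(z)\epsilon .
\end{equation}
The Clifford relations give $|{\bf v}|\leq1$. We define
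\begin{equation}
M_c(z)=\sup_\epsilon\frac{|s(z)|}{\sqrt{1-{\bf v}^2/c^2}} ,
\label{Mc}
\end{equation}
where a fraction with zero denominator is read as $0$ if $s(z)=0$ and
as $\infty$ otherwise. The infimum over ${\bf p}$ of
$\sqrt{M^2+c^2{\bf p}^2}-{\bf v}\cdot{\bf p}$ is
$M\sqrt{1-{\bf v}^2/c^2}$. Hence a finite $M\geq0$ satisfies
$M\geq M_c(z)$ if and only if
\begin{equation}
K_\pm({\bf p})\equiv\sqrt{M^2+c^2{\bf p}^2}-\alpha\cdot{\bf p}
\mp\Sigma(z)\geq0\qquad\mbox{for all ${\bf p}$ and both signs.}
\label{K}
\end{equation}
Our general result is the following.

\medskip\noindent
{\it In any theory satisfying (i)--(iii), every point of the joint
spectrum obeys}
\begin{equation}
\sqrt{\omega^2-c^2{\bf p}^2}\;\geq\;M_c(z) .
\label{bound}
\end{equation}
{\it Conversely, given $c\geq1$, a charge $z\neq0$ and a finite
$M\geq M_c(z)$, there is a theory of finitely many free Bose and Fermi
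fields that satisfies (i)--(iii) and whose particles have charges
$\pm z$ and mass $M$.}

\medskip\noindent
The usual BPS bound is (\ref{positive}) at ${\bf p}=0$. It only
requires the mass to be at least the largest eigenvalue of
$\Sigma(z)$.

\bigskip
Let us prove the bound. Write $k=(\omega,{\bf p})$, $X=(t,{\bf x})$
and $k\cdot X=\omega t-{\bf p}\cdot{\bf x}$. Let $\mu_+$ and $\mu_-$
be the joint spectral measures of $(H,{\bf P},Z)$ in the vectors
$O\Omega$ and $O^\dagger\Omega$. They are finite and positive, and
(\ref{local}) reads
\begin{equation}
\int e^{i(k\cdot X-z\cdot y)}\,d\mu_+
=\pm\int e^{-i(k\cdot X-z\cdot y)}\,d\mu_- ,
\qquad |{\bf x}|>c|t|+L ,
\label{mu}
\end{equation}
with the sign fixed by the statistics of $O$. Take a point $(k_0,z_0)$
in the support of $\mu_+$, a unit spinor $\epsilon$, and $\delta>0$.
Choose a smooth $f(z)\geq0$ of compact support, with $f(z_0)>0$, that
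vanishes unless $|s(z)-s(z_0)|<\delta$. Integrating (\ref{mu}) over
$y$ against the Fourier transform of $f$ gives
\begin{equation}
\int e^{ik\cdot X}\,d\nu_+=\pm\int e^{-ik\cdot X}\,d\nu_- ,
\qquad |{\bf x}|>c|t|+L ,
\label{nu}
\end{equation}
where $\nu_\pm$ is the measure on $k$ obtained from
$f(\pm z)\,d\mu_\pm$ by integrating out $z$. Both measures are finite,
positive and supported in the cone (iii), and $k_0$ lies in the
support of $\nu_+$.

\medskip
Call $u=(u^0,{\bf u})$ a unit vector if $u^0>0$ and
$(u^0)^2-{\bf u}^2/c^2=1$. Equation (\ref{nu}) has the following
consequence, which is the form of the Borchers-Buchholz result that we
need. A direct proof is given in the Appendix.

\medskip\noindent
{\it If $k\cdot u\geq m$ on the support of one of the measures
$\nu_\pm$, for one unit vector $u$, then $k\cdot u'\geq m$ on the
supports of both, for every unit vector $u'$.}

\medskip
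We apply it with $0<\beta<1$ and
\begin{equation}
u=\frac{(1,\beta{\bf v})}{\sqrt{1-\beta^2{\bf v}^2/c^2}},\qquad
m=\frac{\beta\,(|s(z_0)|-\delta)}{\sqrt{1-\beta^2{\bf v}^2/c^2}} .
\end{equation}
On the spectrum, $\omega\geq0$ and (\ref{positive}) give
\begin{equation}
\omega-\beta{\bf v}\cdot{\bf p}\geq
\beta(\omega-{\bf v}\cdot{\bf p})\geq\beta s(z) .
\end{equation}
If $s(z_0)\geq0$, it follows that $k\cdot u\geq m$ on the support of
$\nu_+$. If $s(z_0)<0$, the same holds on the support of $\nu_-$,
which is made of states with the opposite charges. In either case
$k_0\cdot u'\geq m$ for all unit $u'$. Taking the infimum over $u'$,
we get
\begin{equation}
\sqrt{\omega_0^2-c^2{\bf p}_0^2}\;\geq\;
\frac{\beta\,(|s(z_0)|-\delta)}{\sqrt{1-\beta^2{\bf v}^2/c^2}} .
\end{equation}
Now let $\delta\to0$ and then $\beta\to1$. Since $\epsilon$ is
arbitrary, (\ref{bound}) holds on the support of $\mu_+$. The function
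$M_c$ is a supremum of continuous functions of $z$, labelled by
$\epsilon$ and $\beta$, so (\ref{bound}) defines a closed set. The
vectors $O\Omega$ span a dense subspace, and therefore this set
contains the whole spectrum.

\bigskip
To prove the converse we start from the usual Clifford construction of
supermultiplets \cite{SS}, and show that it can be made local. The
one-particle states have energy $\sqrt{M^2+c^2{\bf p}^2}$ and charge
$+z$ or $-z$. Their wave functions take values in the exterior algebra
of ${\mathbb C}^N$, with even forms describing bosons and odd forms
fermions. Let $C_I$ be the sum of exterior multiplication by the
$I$-th basis vector and its adjoint, so that
$\{C_I,C_J\}=2\delta_{IJ}$. By (\ref{K}) the matrices $K_\pm$ have
real symmetric square roots. On the states of charge $\pm z$ we set
\begin{equation}
q_I=\bigl(K_\pm^{1/2}({\bf p})\bigr)_{IJ}\,C_J,\qquad
\{q_I,q_J\}=2(K_\pm)_{IJ} .
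\end{equation}
The second quantized operators $Q_I$ obey (\ref{algebra}) on Fock
space, and (i) and (iii) hold.

\medskip
Let $\phi$ be the complex Klein-Gordon field, of mass $M$ and speed
$c$, that creates the zero-form of charge $z$ and annihilates the
zero-form of charge $-z$. It depends on $y$ only through a phase, and
$[\phi^\dagger,\phi]$ vanishes at separations $|{\bf x}|>c|t|$. Denote
by $Q_I\cdot$ the graded commutator with $Q_I$, and introduce the
antisymmetrized descendants
\begin{equation}
\phi_{I_1\dots I_r}=Q_{[I_1}\cdot\,\ldots\,Q_{I_r]}\cdot\phi,
\qquad 0\leq r\leq N .
\label{desc}
\end{equation}
These fields are linear in creation and annihilation operators. An
antisymmetrized product of $r$ operators $q_I$ maps a zero-form to an
$r$-form, so $\phi_{I_1\dots I_r}$ involves only $r$-forms. It
therefore commutes with $\phi^\dagger$ when $r\geq1$.

\medskip
The graded commutator of two such linear fields is a number, which
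commutes with $Q_I$. The Jacobi identity then allows us to move every
supercharge from the first field to the second. In this way
$[\phi_{I\dots}^\dagger,\phi_{J\dots}\}$ becomes a sum of terms
$\pm[\phi^\dagger,Q\cdot\,\ldots\,Q\cdot\phi\}$. By (\ref{algebra}),
any field $Q\cdot\,\ldots\,Q\cdot\phi$ is a finite linear combination
of the fields (\ref{desc}) and their derivatives, and only the terms
with $r=0$ contribute. Thus $[\phi_{I\dots}^\dagger,\phi_{J\dots}\}$
is a differential operator applied to $[\phi^\dagger,\phi]$, and it
vanishes for $|{\bf x}|>c|t|$. The graded commutators
$[\phi_{I\dots},\phi_{J\dots}\}$ vanish identically. The subspace
generated from the vacuum by these fields and their adjoints is
invariant under $Q_I$, and on it (ii) holds. This proves the converse.

\medskip
If the $y^a$ are periodic, $z$ runs over a lattice. We can take one
such multiplet, with $M=M_c(z)$, for every pair $\pm z\neq0$ at which
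$M_c$ is finite. This gives the lightest possible tower. For $c>1$
every charge occurs, because
\begin{equation}
\|\Sigma(z)\|\leq M_c(z)\leq\frac{c}{\sqrt{c^2-1}}\,\|\Sigma(z)\| ,
\end{equation}
where $\|\cdot\|$ is the operator norm.

\bigskip
The case $c=1$ is very different. A unit eigenvector $\epsilon$ of
$\alpha^i$ has $|{\bf v}|=1$. So if $M_1(z)$ is finite, the quadratic
form $s(z)$ vanishes on both eigenspaces of each $\alpha^i$, which
means that
\begin{equation}
\{\alpha^i,\Sigma(z)\}=0\qquad\mbox{for all $i$.}
\label{scalar}
\end{equation}
Conversely, (\ref{scalar}) gives
$(\alpha\cdot{\bf p}\pm\Sigma)^2={\bf p}^2+\Sigma^2$, and (\ref{K})
then shows that $M_1(z)=\|\Sigma(z)\|$. Boosts act on spinors through
the exponentials of the $\alpha^i$, and they generate the connected
Lorentz group. Hence (\ref{scalar}) says that the bilinear form
$\Sigma(z)$ is Lorentz invariant. A nonzero invariant antisymmetric
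tensor has rank $0$ or $D$, and we arrive at a complete
classification.

\medskip\noindent
{\it For $c=1$, a charge $z$ can occur if and only if it is Lorentz
invariant. The fields can depend on an antisymmetric tensor coordinate
only if its rank is $0$ or $D$, however the coordinate is
compactified.}

\medskip
For rank two this singles out $D=2$. There
$\|\Sigma(z)\|=|z|/2$ and $z=2\pi n/R$, so (\ref{bound}) becomes
$M\geq\pi|n|/R$, which the tower of \cite{AB} saturates. There is no
conflict with the higher spin models of \cite{Hyper,Vasiliev}. Their
coordinates $y$ are noncompact and enter the causal structure, so
(\ref{local}) is not required to hold with one $L$ for all $y$.

\bigskip
From now on we take $D=4$, with one Majorana spinor and the six
coordinates
\begin{equation}
y^j=2x^{0j},\qquad y^{3+j}=-\varepsilon_{jkl}\,x^{kl},
\qquad j=1,2,3 .
\label{y}
\end{equation}
We write the conjugate charges as $z=({\bf U},{\bf V})$. In this
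dimension every unit spinor has $|{\bf v}|=1$, and (\ref{Mc}) can be
evaluated in closed form (see Appendix):
\begin{equation}
M_c(z)=\frac{c}{\sqrt{c^2-1}}\,
\sqrt{{\bf U}^2+{\bf V}^2+2|{\bf U}\times{\bf V}|} .
\label{M4}
\end{equation}
The last factor is the BPS bound of \cite{GGHT}. We see that a state
with tensor charge, in a theory satisfying (i)--(iii), can never have
the BPS mass.

\medskip
Let us now construct an action for any $c>1$. We define
\begin{equation}
w_0=\frac12\sqrt{1+\frac3c},\qquad
w_1=\frac12\sqrt{1-\frac1c},\qquad
\kappa_{1,2}=2w_1(w_0\pm w_1) .
\label{w}
\end{equation}
Both $\kappa_1$ and $\kappa_2$ are positive, and
$\kappa_1^2+\kappa_2^2=1-1/c^2$. In the Appendix we give nine real,
symmetric, anticommuting $16\times16$ matrices
$\Gamma^1,\dots,\Gamma^9$ of unit square, and a real $16\times4$
matrix $W$, such that
\begin{eqnarray}
&&W^TW=1,\qquad W^T\Gamma^jW=\frac1c\,\alpha^j,\nonumber\\
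&&W^T\Gamma^{3+j}W=\kappa_1\Sigma^j,\qquad
W^T\Gamma^{6+j}W=\kappa_2\Sigma^{3+j} .
\label{W}
\end{eqnarray}
We put $\Gamma^0=1$ and introduce ten derivatives $\nabla_A$,
$A=0,\dots,9$:
\begin{equation}
\nabla_0=\frac{\partial}{\partial t},\quad
\nabla_j=c\,\frac{\partial}{\partial x^j},\quad
\nabla_{3+j}=\frac1{\kappa_1}\frac{\partial}{\partial y^j},\quad
\nabla_{6+j}=\frac1{\kappa_2}\frac{\partial}{\partial y^{3+j}} .
\end{equation}
They are chosen so that
\begin{equation}
W^T\Gamma^AW\,\nabla_A=\frac{\partial}{\partial t}
+\alpha^j\frac{\partial}{\partial x^j}
+\Sigma^a\frac{\partial}{\partial y^a} .
\label{key}
\end{equation}

\medskip
The fields are ${\cal A}_A(x,y)$ and a real sixteen-component fermion
$\chi(x,y)$, in the adjoint representation of a compact gauge group.
The action is
\begin{equation}
S=\int d^4x\,d^6y\,\Bigl(-\frac14F_{AB}F^{AB}
+\frac i2\,\chi^T\Gamma^A{\cal D}_A\chi\Bigr) ,
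\label{S}
\end{equation}
with
\[
F_{AB}=\nabla_A{\cal A}_B-\nabla_B{\cal A}_A+g[{\cal A}_A,{\cal A}_B],
\qquad
{\cal D}_A\chi=\nabla_A\chi+g[{\cal A}_A,\chi] .
\]
Indices are raised with ${\rm diag}(1,-1,\dots,-1)$, and the sum over
gauge indices is understood. After a rescaling of the coordinates,
(\ref{S}) is the ten-dimensional super Yang-Mills action. We use the
following result of \cite{SYM}. For any constant real
sixteen-component $\eta$, the action is invariant under
\begin{equation}
\delta{\cal A}_A=-i\eta^T\Gamma_A\chi,\qquad
\delta\chi=\frac12F_{AB}\tilde\Gamma^A\Gamma^B\eta ,
\label{delta}
\end{equation}
where $\tilde\Gamma^0=-1$ and $\tilde\Gamma^A=\Gamma^A$ for $A\neq0$.
Up to gauge transformations and field equations, these variations
close on $2i\eta_1^T\Gamma^A\eta_2\nabla_A$. We now choose
$\eta=W\xi$. By (\ref{key}),
\begin{equation}
[\delta_1,\delta_2]=2i\,\xi_1^T\Bigl(\frac{\partial}{\partial t}
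+\alpha^j\frac{\partial}{\partial x^j}
+\Sigma^a\frac{\partial}{\partial y^a}\Bigr)\xi_2 .
\end{equation}
This is exactly the algebra of the transformations (\ref{susy}). The
action (\ref{S}) therefore realizes on shell the supersymmetry
proposed in \cite{AB}, with all six tensor charges acting
independently.

\medskip
It remains to integrate over the tensor coordinates. Any periods may
be used. The formulas are simplest if $y^j$ has period $R/\kappa_1^2$
and $y^{3+j}$ has period $R/\kappa_2^2$. Denoting by ${\cal V}$ the
volume of this torus, we expand each field as
\begin{equation}
\Phi(x,y)=\frac1{\sqrt{\cal V}}\sum_n\Phi_n(x)\,e^{iz_n\cdot y},
\qquad
z_n=\frac{2\pi}R\bigl(\kappa_1^2{\bf n}_1,\kappa_2^2{\bf n}_2\bigr) ,
\end{equation}
where $n=({\bf n}_1,{\bf n}_2)\in{\mathbb Z}^6$ and
$\Phi_{-n}=\Phi_n^\ast$. On the mode $n$ the derivative
$\nabla_{3+a}$ becomes $iM_{na}$, where the $M_{na}$ are the six
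components of
$\frac{2\pi}R(\kappa_1{\bf n}_1,\kappa_2{\bf n}_2)$. The effective
four-dimensional action is
\begin{equation}
S=\sum_n\int d^4x\,\Bigl(-\frac14F^\ast_{AB,n}F^{AB}_n
+\frac i2\,\chi_n^\dagger\Gamma^A({\cal D}_A\chi)_n\Bigr) ,
\label{Seff}
\end{equation}
with
\begin{eqnarray}
F_{AB,n}&=&\nabla_A{\cal A}_{B,n}-\nabla_B{\cal A}_{A,n}
+\frac g{\sqrt{\cal V}}\sum_{n'}[{\cal A}_{A,n'},{\cal A}_{B,n-n'}],
\nonumber\\
({\cal D}_A\chi)_n&=&\nabla_A\chi_n
+\frac g{\sqrt{\cal V}}\sum_{n'}[{\cal A}_{A,n'},\chi_{n-n'}] .
\end{eqnarray}
It is invariant under
\begin{equation}
\delta{\cal A}_{A,n}=-i\xi^TW^T\Gamma_A\chi_n,\qquad
\delta\chi_n=\frac12F_{AB,n}\tilde\Gamma^A\Gamma^BW\xi .
\end{equation}

\medskip
To read off the spectrum, put $\varphi_a={\cal A}_{3+a}$. For
$n\neq0$, the linearized gauge invariance allows us to impose
$M_{na}\varphi_{a,n}=0$. Dropping the label $n$ on the fields, the
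quadratic Lagrangian of this mode is
\begin{eqnarray}
{\cal L}_n&=&-\frac14f^\ast_{\mu\nu}f^{\mu\nu}
+\frac12M_n^2{\cal A}_\mu^\ast{\cal A}^\mu
+\frac12\nabla_\mu\varphi_a^\ast\nabla^\mu\varphi_a
-\frac12M_n^2\varphi_a^\ast\varphi_a\nonumber\\
&&+\,\frac i2\,\chi^\dagger\Gamma^\mu\nabla_\mu\chi
-\frac12M_{na}\,\chi^\dagger\Gamma^{3+a}\chi ,
\end{eqnarray}
where $f_{\mu\nu}=\nabla_\mu{\cal A}_\nu-\nabla_\nu{\cal A}_\mu$. For
each generator of the gauge group it describes a massive vector, five
scalars and eight fermionic states. All have
$\omega^2=c^2{\bf p}^2+M_n^2$, with
\begin{equation}
M_n^2=\frac{{\bf U}^2}{\kappa_1^2}+\frac{{\bf V}^2}{\kappa_2^2}
=\Bigl(\frac{2\pi}R\Bigr)^2
\bigl(\kappa_1^2{\bf n}_1^2+\kappa_2^2{\bf n}_2^2\bigr) .
\label{Mn}
\end{equation}
Comparing with (\ref{M4}), and using
$\kappa_1^2+\kappa_2^2=1-1/c^2$, we find
\begin{equation}
M_n^2-M_c(z_n)^2=\Bigl(\frac{2\pi}R\Bigr)^2
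\frac{\kappa_1^2\kappa_2^2}{\kappa_1^2+\kappa_2^2}\,
\bigl({\bf n}_1^2+{\bf n}_2^2-2|{\bf n}_1\times{\bf n}_2|\bigr) .
\end{equation}
The right side is nonnegative. It vanishes precisely when ${\bf n}_1$
and ${\bf n}_2$ are orthogonal and of equal length, so infinitely many
modes saturate the bound. For an Abelian group, $F_{AB}$ and $\chi$
are free quantum fields satisfying (i)--(iii). For a non-Abelian group
we regard (\ref{S}) as a classical action, and (\ref{Mn}) gives the
tree level masses.

\medskip
We close with the meaning of $c>1$. It involves no loss of causality,
since $c$ is the actual speed of light of the effective theory. In
units where that speed is 1, the only change in (\ref{susy}) is a
factor $1/c$ in $\delta x^i$. The action (\ref{Seff}) has twelve
further supersymmetries, and it is invariant under the Lorentz group
of speed $c$. That group leaves the $y^a$ fixed, and is not the one
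under which they form a tensor. The bound shows that the mismatch
between the two light cones cannot be removed by any other choice of
local fields or interactions. Indeed, if $c\to1$ with the periods of
$y$ held fixed, (\ref{M4}) sends every charged state to infinite mass.
Charges that cannot be created by local operators, such as those of
infinite branes, are outside the scope of this result.

\vspace{1cm}
\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We collect here the four-dimensional conventions, the identities
behind (\ref{M4}) and (\ref{W}), and the proof of the statement that
follows (\ref{nu}).

\medskip
We identify real four-component spinors with quaternions. The
imaginary units obey $e_je_k=-\delta_{jk}+\varepsilon_{jkl}e_l$, and
the scalar product is
$\langle\epsilon,\epsilon'\rangle={\rm Re}\,(\bar\epsilon\epsilon')$.
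Let $l_j$ and $r_j$ be left and right multiplication by $e_j$. They
are real antisymmetric matrices of square $-1$. Distinct $l$'s
anticommute, distinct $r$'s anticommute, and every $l$ commutes with
every $r$. A Majorana representation for the metric
${\rm diag}(1,-1,-1,-1)$ is $\gamma^0=ir_2$, $\gamma^j=-il_jr_1$. With
the coordinates (\ref{y}) it gives
\begin{equation}
\alpha^j=l_jr_3,\qquad\Sigma^j=l_jr_1,\qquad\Sigma^{3+j}=l_jr_2 .
\end{equation}

\medskip
For a unit quaternion $\epsilon$ we have
$\langle\epsilon,l_jr_k\epsilon\rangle=-({\bf f}_k)_j$, where
${\bf f}_k=\epsilon e_k\bar\epsilon$. As $\epsilon$ varies, the three
${\bf f}_k$ run over all right-handed orthonormal frames. Thus
\begin{equation}
{\bf v}=-{\bf f}_3,\qquad
s(z)=-{\bf U}\cdot{\bf f}_1-{\bf V}\cdot{\bf f}_2 .
\end{equation}
So $|{\bf v}|=1$, and the maximum of $|s(z)|$ is the sum of the two
singular values of the $3\times2$ matrix $({\bf U},{\bf V})$. Their
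squares add up to ${\bf U}^2+{\bf V}^2$, and their product is
$|{\bf U}\times{\bf V}|$. This proves (\ref{M4}).

\medskip
On the real tensor product of two copies of the quaternions we take
\begin{equation}
\Gamma^j=l_jr_3\otimes1,\qquad
\Gamma^{3+j}=r_1\otimes l_j,\qquad
\Gamma^{6+j}=r_2\otimes r_j .
\end{equation}
By the properties above, these nine matrices are symmetric,
anticommute and have unit square. We define
\begin{equation}
W\xi=w_0\,\xi\otimes1-w_1\sum_j(l_j\xi)\otimes e_j .
\end{equation}
For any $4\times4$ matrices $B$ and $Y$,
\begin{eqnarray}
W^T(B\otimes Y)W&=&w_0^2\langle1,Y1\rangle B
+w_0w_1\sum_j\bigl(\langle e_j,Y1\rangle\,l_jB
-\langle1,Ye_j\rangle\,Bl_j\bigr)\nonumber\\
&&-\,w_1^2\sum_{j,k}\langle e_j,Ye_k\rangle\,l_jBl_k .
\end{eqnarray}
We now use
\begin{equation}
\sum_jl_jl_il_j=l_i,\quad
\langle e_j,l_ie_k\rangle=-\langle e_j,r_ie_k\rangle=\varepsilon_{ikj},
\quad\sum_{j,k}\varepsilon_{ikj}\,l_jl_k=-2l_i ,
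\end{equation}
and obtain
\begin{eqnarray}
&&W^TW=w_0^2+3w_1^2,\qquad
W^T\Gamma^iW=(w_0^2-w_1^2)\,l_ir_3,\nonumber\\
&&W^T\Gamma^{3+i}W=2w_1(w_0+w_1)\,l_ir_1,\nonumber\\
&&W^T\Gamma^{6+i}W=2w_1(w_0-w_1)\,l_ir_2 .
\end{eqnarray}
With the values (\ref{w}) these are the relations (\ref{W}).

\bigskip
Finally, we prove the statement that follows (\ref{nu}). By rescaling
${\bf x}$ and ${\bf p}$ we may set $c=1$. The substitution $X\to-X$
exchanges the two measures, so we may assume that the hypothesis
$k\cdot u\geq m$ concerns $\nu_+$. We may also take $m>0$, and
multiply both measures by a common factor so that their total masses
are at most 1.

\medskip
In a plane containing $u$ and $u'$, choose future null vectors $a$ and
$b$ and a number $\tau>0$ with $u=a+b$ and $u'=\tau a+\tau^{-1}b$. For
complex $\lambda\neq0$ put
\begin{equation}
X(\lambda)=\lambda a-\lambda^{-1}b,\qquad
{\rm Im}\,X(\lambda)={\rm Im}\,\lambda\;(a+|\lambda|^{-2}b) .
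\end{equation}
For $\rho>0$ define
\begin{equation}
G_\rho(\lambda)=\left\{\begin{array}{ll}
\phantom{\pm}\int e^{i\rho k\cdot X(\lambda)}\,d\nu_+,
&{\rm Im}\,\lambda>0,\\[2mm]
\pm\int e^{-i\rho k\cdot X(\lambda)}\,d\nu_-,
&{\rm Im}\,\lambda<0,
\end{array}\right.
\end{equation}
with the sign of (\ref{nu}). Since $k\cdot a$ and $k\cdot b$ are
nonnegative on the supports, $G_\rho$ is holomorphic and bounded by 1
in each half plane, and is continuous up to the real axis away from
the origin. For real $\lambda\neq0$ the vector $X(\lambda)$ is
spacelike. Hence (\ref{nu}) makes the two boundary values agree on any
given compact subset of ${\mathbb R}\setminus\{0\}$, once $\rho$ is
large enough. By Morera's theorem, $G_\rho$ is then holomorphic near
any given compact subset of ${\mathbb C}\setminus\{0\}$.

\medskip
Fix $0<\delta<1$. There is a neighbourhood $\Delta$ of $\lambda=i$ in
which both ${\rm Im}\,\lambda$ and ${\rm Im}\,\lambda/|\lambda|^2$
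exceed $1-\delta$. The hypothesis gives
\begin{equation}
|G_\rho(\lambda)|\leq e^{-\rho(1-\delta)m},\qquad\lambda\in\Delta .
\end{equation}
We want to carry this estimate to the points $\lambda'=\pm i\tau$,
where
\begin{equation}
|G_\rho(\pm i\tau)|=\int e^{-\rho k\cdot u'}\,d\nu_\pm .
\label{laplace}
\end{equation}
If $\lambda'=i$ there is nothing to prove. Otherwise consider
\begin{equation}
h(\lambda)=\log\frac{|\lambda-i|^2}{|\lambda|} ,
\end{equation}
which is harmonic away from $0$ and $i$. It tends to $-\infty$ at $i$,
and to $+\infty$ at $0$ and at infinity. Choose $h_1<h(\lambda')$ so
negative that the set $h\leq h_1$ lies in $\Delta$, and take any
$h_2>h(\lambda')$. The set $h_1\leq h\leq h_2$ is compact and avoids
$0$ and $i$. For large $\rho$, the function $\log|G_\rho|$ is
subharmonic near this set. It is at most $-\rho(1-\delta)m$ where
$h=h_1$, and at most $0$ where $h=h_2$. The maximum principle yields
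\begin{equation}
|G_\rho(\lambda')|\leq\exp\Bigl(-\rho(1-\delta)\,m\,
\frac{h_2-h(\lambda')}{h_2-h_1}\Bigr) .
\end{equation}
Because the measures are positive, letting $\rho\to\infty$ in
(\ref{laplace}) shows that every $k$ in the support of $\nu_\pm$
satisfies
\begin{equation}
k\cdot u'\geq(1-\delta)\,m\,\frac{h_2-h(\lambda')}{h_2-h_1} .
\end{equation}
We let $h_2\to\infty$ and then $\delta\to0$, and conclude that
$k\cdot u'\geq m$.

\begin{thebibliography}{30}
\bibitem{AB} R. Amorim and J. Barcelos-Neto, {\it Extended
supersymmetry in D=1+1}, hep-th/9905145.
\bibitem{HP} J.W. van Holten and A. Van Proeyen, J. Phys. A15 (1982)
3763.
\bibitem{Branes} J.A. de Azc\'arraga, J.P. Gauntlett, J.M. Izquierdo
and P.K. Townsend, Phys. Rev. Lett. 63 (1989) 2443. See also S.
Ferrara and M. Porrati, hep-th/9711116.
\bibitem{GGHT} J.P. Gauntlett, G.W. Gibbons, C.M. Hull and P.K.
Townsend, {\it BPS states of D=4 N=1 supersymmetry}, hep-th/0001024,
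Eq.~(17).
\bibitem{Hyper} C. Fronsdal, in {\it Essays on Supersymmetry} (Reidel,
1986); I. Bandos, J. Lukierski and D. Sorokin, Phys. Rev. D61 (2000)
045002. For a review, see D. Sorokin and M. Tsulaia, arXiv:1710.08244.
\bibitem{Vasiliev} M.A. Vasiliev, {\it Relativity, causality,
locality, quantization and duality in the $Sp(2M)$ invariant
generalized space-time}, hep-th/0111119.
\bibitem{Sohnius} M.F. Sohnius, Nucl. Phys. B138 (1978) 109.
\bibitem{HLS} R. Haag, J.T. \L opusza\'nski and M. Sohnius, Nucl.
Phys. B88 (1975) 257.
\bibitem{BB} H.J. Borchers and D. Buchholz, Commun. Math. Phys. 97
(1985) 169. See also H.J. Borchers, {\it Translation Group and
Particle Representations in Quantum Field Theory} (Springer, 1996).
\bibitem{BE} J. Bros and H. Epstein, {\it Microcausality and
energy-positivity in all frames imply Lorentz invariance of dispersion
laws}, hep-th/0204118.
\bibitem{SYM} L. Brink, J.H. Schwarz and J. Scherk, Nucl. Phys. B121
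(1977) 77; F. Gliozzi, J. Scherk and D. Olive, Nucl. Phys. B122 (1977)
253.
\bibitem{SS} A. Salam and J. Strathdee, Nucl. Phys. B80 (1974) 499.
\end{thebibliography}
\end{document}
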